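\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{construction}{Construction}
\newtheorem{fact}{Fact}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{A construction of sequences with any possible\\ limit law of word occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pick a word of length $k$ at random and record where it occurs in a fixed infinite sequence over $b$ symbols, measuring positions in units of $b^k$. Becher and Sac Himelfarb showed how to prescribe the limit law of the number of occurrences up to one fixed time~$\lambda$. For every $b\geq2$ we determine which laws can be prescribed at any set of times simultaneously, and which point processes are limits of the whole process of occurrences. The limits are the processes of intensity at most one whose points can be marked in the unit square so that every $b$-adic rectangle carries a rescaled copy of the process. As applications, we construct a sequence in which the occurrences are asymptotically as evenly spread as possible for all $\lambda$ at once, we show that Rudnick's Poisson genericity does not imply convergence to the Poisson process, and we prove that it is undecidable whether a finite constraint on the joint counts can be met.
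\end{abstract}

\section{Introduction and Statement of Results}

An infinite sequence of symbols is Poisson generic, in the sense of Rudnick, when long words are repeated in its initial segments according to the Poisson law. This paper determines which other laws can appear in its place.

Let $b\geq2$ and $\Omega=\{0,\dots,b-1\}$, with addition modulo $b$. We write $|w|$ for the length of a word $w$, $\bar w$ for its reversal and $\emptyset$ for the empty word. The length of an interval $B$ is also written $|B|$. For $x=x_1x_2\ldots\in\Omega^\N$, $w\in\Omega^k$ and $B\subseteq(0,\infty)$ let
\[
M^x_w(B)=\#\{n\in\N\cap b^kB:\ x_n\dots x_{n+k-1}=w\}.
\]
A \emph{configuration} is a multiset of positive real numbers, called times, with finitely many in each bounded interval. We identify it with its counting measure. A \emph{point process} is a random configuration. We write $\xi_k\to\xi$ if the vector $(\xi_k(0,t_1],\dots,\xi_k(0,t_r])$ converges in distribution to the corresponding vector for $\xi$, for all $t_1,\dots,t_r>0$. Let $M_k^x$ be the point process $M_w^x$ with $w$ uniform in $\Omega^k$. Then
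\[
Z^\lambda_{i,k}(x)=\Prob\big(M^x_k(0,\lambda]=i\big)
\]
is the proportion of words of length $k$ that start at exactly $i$ of the first $\lfloor\lambda b^k\rfloor$ positions of~$x$.

\begin{definition}
The sequence $x$ is \emph{$\lambda$-Poisson generic} if $\lim_k Z^\lambda_{i,k}(x)=e^{-\lambda}\lambda^i/i!$ for all $i\geq0$, and \emph{Poisson generic} if this holds for every $\lambda>0$.
\end{definition}

Peres and Weiss proved that for almost every $x$ the processes $M^x_k$ converge to the Poisson process of intensity one. Their proof is presented by \'Alvarez, Becher and Mereb~\cite{abm}, who also obtain computable instances. For extensions to other measures see~\cite{mixing,hp}.

Laws other than Poisson were considered by Becher and Sac Himelfarb~\cite[Theorem~1]{bs}. Given one parameter $\lambda$ and a probability distribution $(p_i)_{i\geq0}$ of mean $\lambda$, with $p_0\geq1/2$ if $b=2$, they construct $x$ such that $Z^\lambda_{i,k}(x)\to p_i$ for all $i$. They point out that the restriction for $b=2$ disappears once one has a binary sequence with $Z^1_{1,k}\to1$, and the recent almost de Bruijn word of Shallit~\cite{shallit} is such a sequence. Their method, which repeats segments of a de Bruijn sequence, is confined to a single parameter. It gives no freedom to prescribe the laws at $\lambda$ and $\lambda/b$ separately.

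We solve the problem for all parameters at once. The answer is stated in terms of the space $X=\Omega^\N\times\Omega^\N$, which can be pictured as the unit square. For words $u,v$, the \emph{rectangle} $[u,v]$ consists of the $(y,z)\in X$ such that $u$ is a prefix of $y$ and $v$ is a prefix of $z$. A configuration or point process $\Pi$ is \emph{marked} if each of its points carries an element of $X$. We view it as a measure on $(0,\infty)\times X$ and put
\[
\Pi_{u,v}(B)=\Pi\big(b^{|u|+|v|}B\times[u,v]\big).
\]
So $\Pi_{u,v}$ keeps the points with marks in $[u,v]$ and multiplies their times by the area of that rectangle.

\begin{definition}
A marked point process $\Pi$ is \emph{admissible} if $\E\,\Pi(B\times X)\leq|B|$ for every interval~$B$. A point process $\xi$ is \emph{$b$-splittable} if there is an admissible $\Pi$ such that $\Pi_{u,v}$ has the law of $\xi$ for all words $u,v$, including the empty word.
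\end{definition}

For instance, the Poisson process is $b$-splittable, by means of independent uniform marks. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $b\geq2$ and let $\xi$ be a point process. There is $x\in\Omega^\N$ with $M_k^x\to\xi$ if and only if $\xi$ is $b$-splittable.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $b\geq2$, let $\Lambda$ be any set of positive real numbers, and for each $\lambda\in\Lambda$ let $(p^\lambda_i)_{i\geq0}$ be a probability distribution. The following are equivalent.
\begin{enumerate}
\item There is $x\in\Omega^\N$ with $\lim_k Z^\lambda_{i,k}(x)=p^\lambda_i$ for all $\lambda\in\Lambda$ and $i\geq0$.
\item There is an admissible $\Pi$ with $\Prob(\Pi_{u,v}(0,\lambda]=i)=p_i^\lambda$ for all $\lambda\in\Lambda$, $i\geq0$ and all words $u,v$.
\end{enumerate}
\end{corollary}

In $\Pi$ the points may be placed freely, whereas consecutive words in a sequence must overlap. Theorem~\ref{thm:main} says that in the limit the overlaps impose no further restriction. To prove it we partition most words into tiles, each consisting of the extensions of a common core. Inside a tile, $\Pi$ dictates which left extensions are paired with which right extensions, and Eulerian circuits join the pieces. The tiles are built in the manner of Rokhlin towers and of the quasi-tilings of Ornstein and Weiss~\cite{ow}. Their shape reflects the local structure of de Bruijn graphs described in~\cite{gln}; for tilings of a single de Bruijn graph see~\cite{tls}. An analogous realization problem, in which one chooses the target sets in a given ergodic system, was solved by Kupsa and Lacroix~\cite{kl}.

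The sequence in Theorem~\ref{thm:main} can be taken computable when the data are computable (Remark~\ref{rem:computable}). For the next family of laws we give all the ingredients of the construction by formulas.

\begin{theorem}\label{thm:explicit}
Let $b\geq2$ and let $V\geq0$ be a random variable with $\E V\leq1$. There is a deterministic construction of $x\in\Omega^\N$ such that, for every $\lambda>0$ and every $i\geq0$,
\[
\lim_{k\to\infty}Z^\lambda_{i,k}(x)=\E\max\big(0,\,1-|\lambda V-i|\big).
\]
\end{theorem}

Taking $\Prob(V=i/\lambda)=p_i$ recovers the theorem of~\cite{bs} for every alphabet and every distribution of mean at most $\lambda$. A larger mean is excluded by Fatou's lemma. Taking $V=1$ gives a sequence with the de Bruijn property, asymptotically, at all parameters.

\begin{corollary}\label{cor:even}
For every $b\geq2$ there is a construction of $x\in\Omega^\N$ such that, for every $\lambda>0$, all but $o(b^k)$ words of length $k$ start at exactly $\lfloor\lambda\rfloor$ or exactly $\lceil\lambda\rceil$ of the first $\lfloor\lambda b^k\rfloor$ positions.
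\end{corollary}

Theorem~\ref{thm:main} also separates Rudnick's notion from the one of Peres and Weiss.

\begin{theorem}\label{thm:separate}
For every $b\geq2$ there is a Poisson generic $x\in\Omega^\N$ such that $M^x_k$ converges to a point process that is not a Poisson process.
\end{theorem}

Splittability involves infinitely many rectangles. The last result shows that it cannot be replaced by a finite test, even for finite constraints on the joint counts.

\begin{theorem}\label{thm:undecidable}
Fix $b\geq2$. No algorithm decides, given intervals $B_1,\dots,B_r$ with positive rational endpoints and a finite set $S\subset\Z^r$, whether there is $x\in\Omega^\N$ with
\[
\lim_{k\to\infty}\Prob\big((M^x_k(B_1),\dots,M^x_k(B_r))\in S\big)=1.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The construction}

\paragraph{Tiles.}
For $s\geq1$ let $R_s=b^{2^s}$ and $K_s=R_s^6$, so that $R_{s+1}=R_s^2$. When $s$ is fixed we write $R=R_s$ and $r=2^{s+2}$, so that $b^r=R^4$. Let $\tau_s(c)$ be the number of symbols of $c$ that precede the first occurrence of $0^r$, or $\infty$ if there is none. An \emph{$s$-core} is a word $c$ with
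\[
0<\tau_s(c)<\infty\qquad\text{and}\qquad\tau_s(c)\equiv R^2|c|\pmod{R^3}.
\]
An \emph{$s$-reading} of a word $w$ is a factorization $w=\bar ucv$ where $c$ is an $s$-core and
\begin{equation}\label{eq:reading}
R^2-R\leq|u|+|v|<R^2.
\end{equation}
The reading is \emph{inner} if $|u|,|v|\geq R$ and $R^2-R+\sqrt R\leq|u|+|v|<R^2-\sqrt R$.

Each $s$-core $c$ with $K_s\leq|c|\leq2K_{s+1}$ defines a \emph{candidate of generation $s$}, the set of all words $\bar ucv$ satisfying~\eqref{eq:reading}. A \emph{tile} is a candidate that is disjoint from all candidates of the next generation. A word is \emph{inner} if it belongs to a tile and the corresponding reading is inner. If a tile of generation $s$ with core $c$ contains a word of length $k$, then $R^6\leq k\leq3R^{12}$. Hence
\begin{equation}\label{eq:sizes}
\sqrt R\geq(k/3)^{1/24}\qquad\text{and}\qquad R\leq k-|c|<k^{1/3}.
\end{equation}

\paragraph{Windows and tables.}
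Let $n_m=m^3b^m$. For each $m\geq1$ cut $(n_m,n_{m+1}]$ into $m$ half-open intervals with integer endpoints whose lengths differ by at most one. These are the \emph{windows of level~$m$}. Their lengths are at least $2b^m$ and of order $m^2b^m$. The construction takes two inputs.
\begin{itemize}
\item For each window $J$ of level $m$, an integer \emph{quota} $q_J$ with $0\leq q_J\leq|J|b^{-m}-2$.
\item For each such $J$ and each tile $T$ that meets $\Omega^m$, a \emph{table} $A_{T,J}$. If $c$ is the core of $T$ and $\ell=m-|c|$, this is a matrix of non-negative integers, indexed by $\Omega^\ell\times\Omega^\ell$, in which every row and every column has sum $q_J$.
\end{itemize}

\begin{construction}
Fill the first $n_1$ positions of $x$ with zeros. For a window $J$ of level $m$ form a directed multigraph $G_J$ on the vertex set $\Omega^{m-1}$. Each arc is labelled by a word of length at least $m$, and goes from the prefix to the suffix of length $m-1$ of its label. The arcs are:
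\begin{enumerate}
\item $A_{T,J}(y,z)$ arcs labelled $\bar ycz$, for each tile $T$ that meets $\Omega^m$ and each $(y,z)\in\Omega^\ell\times\Omega^\ell$;
\item $q_J$ arcs labelled $w$, for each $w\in\Omega^m$ that lies in no tile;
\item one more arc labelled $w$, for every $w\in\Omega^m$.
\end{enumerate}
An Eulerian circuit of $G_J$ spells a word, in which consecutive labels overlap in $m-1$ symbols. Write the lexicographically least such word at the beginning of $J$ and fill the rest of $J$ with zeros.
\end{construction}

Lemma~\ref{lem:euler} below shows that the circuit exists and that the word fits.

\paragraph{Tables from marked configurations.}
We will attach a marked configuration $\pi^T$ to each tile $T$ and obtain the tables from the matrices
\[
A^0_{T,J}(y,z)=\pi^T\big(b^{-|c|}J\times[y,z]\big),\qquad y,z\in\Omega^\ell.
\]
Let $b^\ell\Delta_{T,J}$ be the sum, over all rows and all columns of $A^0_{T,J}$, of the absolute difference between the sum of that line and $q_J$. As long as some line has sum greater than $q_J$, subtract one from the first positive entry of the first such line. Then, as long as the total is less than $q_Jb^\ell$, add one where the first deficient row meets the first deficient column. The result is a table $A_{T,J}$. There are at most $b^\ell\Delta_{T,J}$ subtractions, and the number of additions exceeds the number of subtractions by at most $b^\ell\Delta_{T,J}$. Therefore
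\begin{equation}\label{eq:repair}
\sum_{y,z}\big|A_{T,J}(y,z)-A^0_{T,J}(y,z)\big|\leq3b^\ell\Delta_{T,J}.
\end{equation}

To make $\Delta_{T,J}$ small we assemble $\pi^T$ from many pieces. Given an integer $a$ and marked configurations $\Gamma^{\alpha,\beta}$, for $\alpha,\beta\in\Omega^a$, their \emph{mosaic} $\pi$ has a point $(b^{2a}t,\alpha y,\beta z)$ for each point $(t,y,z)$ of each $\Gamma^{\alpha,\beta}$. It satisfies
\begin{equation}\label{eq:mosaic}
\pi_{\alpha u,\beta v}=\Gamma^{\alpha,\beta}_{u,v}.
\end{equation}
If $\pi^T$ is this mosaic and $a\leq\ell$, the row of $A^0_{T,J}$ with index $\alpha y\in\Omega^\ell$ has sum
\begin{equation}\label{eq:row}
\sum_{\beta\in\Omega^a}\Gamma^{\alpha,\beta}_{y,\emptyset}\big(b^{-m-a}J\big),
\end{equation}
and symmetrically for the columns. We always take $a=O(\log|c|)$. By~\eqref{eq:sizes}, $a\leq R\leq\ell$ for all but finitely many tiles.

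\subsection{An example}
Ignore the size requirements and take $b=2$, $\ell=1$ and $q_J=2$. The table $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ gives one arc for each of the words $0c0$, $0c1$, $1c0$, $1c1$. The table $\left(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\right)$ gives two arcs for $0c0$, two for $1c1$ and none for the others. In both cases each of $0c$, $1c$, $c0$, $c1$ is used twice. So the table controls the counts of the words longer than $m$ and does not affect the degrees in $G_J$.

\subsection{Correctness}

We prove five lemmas. The first two concern the tiles.

\begin{lemma}\label{lem:reading}
A word has at most one $s$-reading. The proportion of words of length $k$ that have an inner $s$-reading tends to $1$ as $s\to\infty$, uniformly in $k\geq K_s$.
\end{lemma}

\begin{proof}
Let $w=\bar ucv=\overline{u'}c'v'$ be two $s$-readings, with $d=|u'|-|u|\geq0$. Since $d<R^2\leq\tau_s(c)$, the first occurrences of $0^r$ in $c$ and in $c'$ are the same occurrence in $w$. So $\tau_s(c')=\tau_s(c)-d$. Both values are multiples of $R^2$, whence $d=0$. Then $|c|\equiv|c'|\pmod R$, and~\eqref{eq:reading} gives $|c|=|c'|$.

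Now let $w$ be the prefix of length $k$ of a uniformly random infinite sequence, and let $\tau$ be the value of $\tau_s$ on that sequence. By shift invariance $\Prob(\tau=n)$ is non-increasing in $n$, and $\Prob(\tau=0)=R^{-4}$. So the probabilities of any two residues of $\tau$ modulo $R^3$ differ by at most $R^{-4}$, and this residue is within $1/R$ of uniform in total variation. Also,
\[
\Prob(\tau<R^2)\leq R^{-2},\qquad \Prob(\tau>R^5)\leq(1-R^{-4})^{\lfloor R^5/r\rfloor}\longrightarrow0 .
\]
Define $i\in[0,R^2)$ and $\ell\in[R^2-R,R^2)$ by $\tau\equiv i+R^2(k-\ell)\pmod{R^3}$. The pair $(i,\ell)$ is within $1/R$ of uniform. With probability tending to $1$ we therefore have $R^2\leq\tau\leq R^5$, $R\leq i\leq\ell-R$ and $R^2-R+\sqrt R\leq\ell<R^2-\sqrt R$. In that case write $w=\bar ucv$ with $|u|=i$ and $|v|=\ell-i$. As $k\geq R^6$, the first occurrence of $0^r$ lies inside $c$ and $\tau_s(c)=\tau-i$. This is an inner $s$-reading.
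\end{proof}

\begin{lemma}\label{lem:tiles}
The tiles are pairwise disjoint. The proportion $\rho_k$ of words of length $k$ that are inner tends to $1$.
\end{lemma}

\begin{proof}
Tiles of the same generation are disjoint by Lemma~\ref{lem:reading}, and tiles of consecutive generations by definition. Words of generation $s$ have length in $[K_s,3K_{s+1}]$ and $3K_{s+1}<K_{s+2}$, which covers the other cases.

Let $2K_s\leq k<2K_{s+1}$. By Lemma~\ref{lem:reading} it suffices to consider words $w\in\Omega^k$ with an inner $s$-reading $\bar ucv$. Its core defines a candidate $T$, whose words have lengths within $R_s$ of $k$. If $k<K_{s+1}$, these words are shorter than all words of generation $s+1$. So $T$ is a tile and $w$ is inner.

If $k\geq K_{s+1}$ we may assume that $w$ also has an inner $(s+1)$-reading, with core $c^*$. If $|c^*|\geq K_{s+1}$, then $c^*$ defines a candidate whose words are shorter than $K_{s+2}$. This candidate is a tile, and $w$ is inner. Suppose finally that $|c^*|<K_{s+1}$. In $w$ there are at least $R_{s+1}=R_s^2>|u|,|v|$ symbols on each side of $c^*$, so $c^*$ lies inside $c$. Since $R_s=\sqrt{R_{s+1}}$, every word of $T$ has an $(s+1)$-reading with core $c^*$. This reading is unique and its core is too short to define a candidate. Hence $T$ is a tile, and again $w$ is inner.
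\end{proof}

\begin{lemma}\label{lem:euler}
The graph $G_J$ has an Eulerian circuit. The word it spells has length $(q_J+1)b^m+m-1\leq(q_J+2)b^m\leq|J|$.
\end{lemma}

\begin{proof}
The arcs of the third kind form the de Bruijn graph, so $G_J$ is strongly connected. The initial vertex of an arc labelled $\bar ycz$ does not depend on $z$, and its final vertex does not depend on $y$. So the degrees do not change if we replace every multiplicity $A_{T,J}(y,z)$ by the weight $q_Jb^{-\ell}$. Next replace each such arc by the path formed by the $\ell+1$ factors of length $m$ of its label. This preserves the difference between out-degree and in-degree at every vertex. A word $\bar ucv\in T\cap\Omega^m$ arises from exactly $b^\ell$ pairs $(y,z)$, so it receives weight $q_J$. By Lemmas~\ref{lem:reading} and~\ref{lem:tiles} we have arrived at the de Bruijn graph with weight $q_J+1$ on every arc, which is balanced. Hence $G_J$ is balanced. Both replacements preserve the total weighted number of factors of length $m$ in the labels, which is therefore $(q_J+1)b^m$.
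\end{proof}

For the next two lemmas fix $t>0$ and let $k$ be large. Implied constants may depend on $b$ and $t$. Let $\mathcal J_k$ be the set of windows contained in $(b^k/k,tb^k]$. Their levels $m$ satisfy
\[
k-5\log_bk\leq m\leq k .
\]
The remaining set $U_k=(0,tb^k]\setminus\bigcup\mathcal J_k$ consists of two intervals of total length $O(b^k/k)$.

Let $w=\bar ucv$ be an inner word of length $k$ in the tile $T$, and let $J\in\mathcal J_k$ have level $m$. By~\eqref{eq:sizes} we have $k-m\leq\sqrt R$. So $\ell=m-|c|=|u|+|v|-(k-m)$ lies in $[R^2-R,R^2)$ and is at least $\max(|u|,|v|)$. In particular the table $A_{T,J}$ is defined. Let $A_{T,J}[u,v]$ be the sum of its entries at the $(y,z)$ such that $u$ is a prefix of $y$ and $v$ is a prefix of $z$, and put
\[
N_w(t)=\sum_{J\in\mathcal J_k}A_{T,J}[u,v].
\]
For the finitely many $k$ that are too small for this, put $N_w(t)=0$. The inner words of length $k$ split into \emph{families}, according to the tile and the length of $u$. In a family, $(u,v)$ runs over all $b^{k-|c|}$ pairs of words of two given lengths.

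\begin{lemma}\label{lem:count}
For any quotas and tables, $M^x_w(0,t]=N_w(t)$ for all but $o(b^k)$ inner words $w$ of length $k$.
\end{lemma}

\begin{proof}
Let $J\in\mathcal J_k$ have level $m$. Each of the $A_{T,J}[u,v]$ arcs labelled $\bar ycz$, with $y$ extending $u$ and $z$ extending $v$, produces an occurrence of $w=\bar ucv$ in $J$. Call these occurrences planned. Each starts where one of the $\ell+1$ factors of length $m$ of its arc starts, so different arcs give different positions.

The sum of $A_{T,J}[u,v]$ over a family is $q_Jb^{m-|c|}$, which is $q_Jb^{m-k}$ times the size of the family. So there are exactly $\rho_kq_Jb^m$ planned occurrences in $J$. The word $0^k$ is not inner, and it starts at all but at most $k$ positions of the final run of zeros of $J$. By Lemma~\ref{lem:euler}, the number of unplanned occurrences of inner words that start in $J$ is at most
\[
(q_J+2)b^m+k-\rho_kq_Jb^m\leq(1-\rho_k)|J|+2b^m+k=o(|J|),
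\]
uniformly in $J\in\mathcal J_k$. Summing over $J$ and adding the positions in $U_k$, we find $o(b^k)$ occurrences of inner words in $(0,tb^k]$ besides those counted by the numbers $N_w(t)$.
\end{proof}

For a tile $T$ that meets $\Omega^m$ put $\delta_{T,m}=m^{-3}\sum_J\Delta_{T,J}$, where $J$ runs over the windows of level $m$.

\begin{lemma}\label{lem:tables}
Suppose that the tables come from marked configurations $\pi^T$, possibly random, such that
\begin{enumerate}
\item[(i)] $\E\,\delta_{T,m}\to0$ as $m\to\infty$, uniformly over the tiles $T$ that meet $\Omega^m$;
\item[(ii)] $\E\,\pi^T(B\times X)\leq|B|+|c|^2$ for every interval $B$ and every tile $T$, where $c$ is its core.
\end{enumerate}
Then the expected number of inner words $w=\bar ucv$ of length $k$ with $N_w(t)\neq\pi^T_{u,v}(0,t]$ is $o(b^k)$.
\end{lemma}

\begin{proof}
Since $|u|+|v|=k-|c|$,
\[
\pi^T_{u,v}(0,t]=\sum_{J\in\mathcal J_k}A^0_{T,J}[u,v]+\pi^T\big(b^{-|c|}U_k\times[u,v]\big).
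\]
By~\eqref{eq:repair}, the average of the integer $|N_w(t)-\pi^T_{u,v}(0,t]|$ over a family is at most
\[
3\sum_m\frac{n_m}{b^k}\,\delta_{T,m}+b^{|c|-k}\,\pi^T\big(b^{-|c|}U_k\times X\big),
\]
where $m$ runs over the levels present in $\mathcal J_k$. As $\sum_mn_m\leq2tb^k$, the expectation of the first term tends to zero by (i). By (ii), that of the second is at most $O(1/k)+2k^2b^{|c|-k}$, which tends to zero by~\eqref{eq:sizes}. Both estimates are uniform over the families.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Let $\Pi$ be admissible, with every $\Pi_{u,v}$ distributed as $\xi$. The measure $\nu(B)=\E\,\xi(B)$ satisfies $\nu(B)\leq|B|$ and
\[
\nu(bB)=\sum_{\alpha\in\Omega}\E\,\Pi_{\alpha,\emptyset}(B)=b\,\nu(B).
\]
Choose quotas with $|q_J-b^{-m}\nu(J)|\leq4$. For a tile $T$ with core $c$ define $a$ by $b^a\leq|c|^3<b^{a+1}$, and let $\pi^T$ be the mosaic of $b^{2a}$ independent copies of $\Pi$. Do this independently for all tiles. Each $\pi^T$ is admissible, so condition (ii) of Lemma~\ref{lem:tables} holds.

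We check (i). For a window $J$ of level $m$ put $J'=b^{-m-a}J$. For large $m$ we have $m/2\leq|c|\leq m$, so $b^a\leq m^3$ and the $m$ disjoint intervals $J'$ lie in $(0,C]$, where $C=64b^2$. By~\eqref{eq:row}, each row or column sum $S$ of $A^0_{T,J}$ is a sum of $b^a$ independent copies of $\xi(J')$. Its mean is $b^a\nu(J')=b^{-m}\nu(J)$. Split $\xi(J')$ according to whether or not $\xi(0,C]\leq m$. The first part has variance at most $m\nu(J')$, so
\[
\E|S-q_J|\leq4+\sqrt{m^4\nu(J')}+2m^3\,\E\big[\xi(J')\mathbf 1_{\{\xi(0,C]>m\}}\big].
\]
Summing over the windows and using the Cauchy--Schwarz inequality,
\[
\E\,\delta_{T,m}\leq8m^{-2}+2\sqrt{C/m}+4\,\E\big[\xi(0,C]\mathbf 1_{\{\xi(0,C]>m\}}\big].
\]
This tends to zero because $\xi(0,C]$ is integrable.

Enumerate as $e=1,2,\dots$ all finite lists of pairs $(t_j,i_j)$, with $t_j$ a positive rational and $i_j$ a non-negative integer. For the $e$-th list let
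\[
Y_{k,e}=b^{-k}\,\#\{w\in\Omega^k\text{ inner}:\ N_w(t_j)=i_j\text{ for all }j\}.
\]
By~\eqref{eq:mosaic}, $\pi^T_{u,v}$ has the law of $\xi$ for every sufficiently long inner word $\bar ucv$. So Lemmas~\ref{lem:tiles} and~\ref{lem:tables} give
\[
\lim_{k\to\infty}\E Y_{k,e}=\Prob\big(\xi(0,t_j]=i_j\text{ for all }j\big).
\]
The contributions of different tiles to $Y_{k,e}$ are independent. That of $T$ lies between $0$ and $b^{-k}\#(T\cap\Omega^k)$. These bounds add up to at most $1$, and each is at most $kb^{k^{1/3}-k}$ by~\eqref{eq:sizes}. Thus $Y_{k,e}$ has variance at most $kb^{k^{1/3}-k}$, and
\begin{equation}\label{eq:variance}
\E\sum_{k\geq1}\sum_{e\leq k}(Y_{k,e}-\E Y_{k,e})^2<\infty .
\end{equation}
Fix an outcome for which the double sum is finite, and let $x$ be the resulting sequence. By Lemmas~\ref{lem:tiles} and~\ref{lem:count}, the joint laws of the counts $M^x_k(0,t]$ at rational times converge to those of~$\xi$. The same follows at all real times, because $\Prob(M_k^x(t,t']>0)\leq t'-t+b^{-k}$ and $\Prob(\xi(t,t']>0)\leq t'-t$.
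\end{proof}

\begin{remark}\label{rem:computable}
Suppose that $\nu(0,t]$ and the joint laws of the variables $\Pi_{u,v}(0,t]$ are computable, uniformly in the words and in rational $t$. Then $x$ can be taken computable, by the method of conditional expectations. The quotas can be computed, and the tables of one tile form a random variable with finitely many values and a computable law. List the tiles as $T_1,T_2,\dots$, and let $\Psi_n$ be the double sum in~\eqref{eq:variance} formed with the centred contributions of $T_1,\dots,T_n$ only. It has finitely many terms. Given the tables of the earlier tiles, the expectation of $\Psi_n-\Psi_{n-1}$ is the sum $v_n$ of the variances of the contributions of $T_n$. So a search finds tables for $T_n$ with $\Psi_n-\Psi_{n-1}<v_n+2^{-n}$. Since $\sum_nv_n<\infty$, the full double sum is finite for these tables.
\end{remark}

\subsection{On the necessity of the condition}

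We use the following standard compactness property.

\begin{fact}\label{fact:compact}
Let $\Pi^n$ be marked point processes with $\limsup_n\E\,\Pi^n(B\times X)\leq|B|$ for every bounded interval $B$. Then there is an admissible $\Pi$ such that, along a subsequence, $\Pi^n_{u,v}\to\Pi_{u,v}$ for all $u,v$.
\end{fact}

Indeed, the bound on the means gives tightness for the vague topology on $[0,\infty)\times X$; see~\cite[Chapter~4]{kallenberg}. By Fatou's lemma a subsequential limit obeys the same bound, so almost surely it has no point at any given time, including $0$. Rectangles are open and closed. Hence the sets $(0,t]\times[u,v]$ are continuity sets for the limit, and their counts converge jointly.

To \emph{scramble} a marked point process is to add to all its marks, symbol by symbol, one independent uniformly random element of $X$.

\begin{lemma}\label{lem:context}
For every $x\in\Omega^\N$ there are an admissible $\Pi$ and integers $k_n\to\infty$ such that $M^x_{k_n+|u|+|v|}\to\Pi_{u,v}$ for all $u,v$.
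\end{lemma}

\begin{proof}
Take $w$ uniform in $\Omega^k$. For each position $j$ at which $w$ starts in $x$, put a point at time $j/b^k$ with mark
\[
(x_{j-1}x_{j-2}\dots x_100\dots,\ x_{j+k}x_{j+k+1}\dots).
\]
Scramble this process and call it $\Pi^k$. Then $\E\,\Pi^k(B\times X)\leq|B|+b^{-k}$. Let $k'=k+|u|+|v|$. Because of the scrambling, $\Pi^k_{u,v}$ records the occurrences of a uniformly random word of length~$k'$ in $x$ preceded by zeros, with the positions shifted by $|u|$. So it can be coupled with $M^x_{k'}$ in such a way that, for each $t$, the counts in $(0,t]$ differ with probability at most $2|u|b^{-k'}$. Now apply Fact~\ref{fact:compact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
If $M^x_k\to\xi$, every $\Pi_{u,v}$ in Lemma~\ref{lem:context} has the law of $\xi$.
\end{proof}

\begin{lemma}\label{lem:average}
For every admissible $\Pi$ there is a $b$-splittable process that is a limit of finite mixtures of the laws of the processes $\Pi_{u,v}$ with $|u|,|v|\geq2$.
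\end{lemma}

\begin{proof}
For $n\geq2$ choose $(i,j)$ uniformly among the integer points of $[n,2n)^2$, and then $(u,v)$ uniformly in $\Omega^i\times\Omega^j$, independently of $\Pi$. Keep the points of $\Pi$ with marks in $[u,v]$, erase the prefixes $u$ and $v$ from these marks, divide the times by $b^{i+j}$, and scramble. The resulting process $\Pi^n$ is admissible. The law of $\Pi^n_{\emptyset,\emptyset}$ is a mixture of the required kind. The law of $\Pi^n_{u',v'}$ is the same mixture with the square $[n,2n)^2$ translated by $(|u'|,|v'|)$. These two laws differ by at most $(|u'|+|v'|)/n$ in total variation. So they have the same limit along the subsequence given by Fact~\ref{fact:compact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first statement implies the second by Lemma~\ref{lem:context}. Given the second, Lemma~\ref{lem:average} yields a $b$-splittable $\xi$ such that $\xi(0,\lambda]$ has law $(p_i^\lambda)_{i\geq0}$ for all $\lambda\in\Lambda$, and Theorem~\ref{thm:main} applies.
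\end{proof}

\begin{remark}
Both coordinates of the marks are needed. Let $\xi=\{U+n:n\geq0\}$ with $U$ uniform in $(0,1)$. Sorting the points by the residue of $n$ modulo $b$, and labelling the classes at random, splits $\xi$ into $b$ dilated copies of itself. But $\xi$ is not $b$-splittable. The points with marks in $[0,\emptyset]$ would form a residue class modulo $b$, and so would those with marks in $[\emptyset,0]$. Their intersection could not be a class modulo $b^2$. Thus, although Corollary~\ref{cor:even} makes the counts as regular as possible, in no sequence do most words of length $k$ recur with all successive gaps asymptotic to $b^k$.
\end{remark}

\section{Proof of Theorem~\ref{thm:explicit}}

We use the two-dimensional low-discrepancy sequence of Sobol' and Faure~\cite{faure}. For an integer $n\geq0$ with base-$b$ digits $d_0,d_1,\dots$ let $f_n(Y)=\sum_jd_jY^j\in(\Z/b\Z)[Y]$. Let $y(n)$ and $z(n)$ be the sequences of coefficients of $f_n(Y)$ and $f_n(Y+1)$, starting from the constant term. For $\sigma>0$ let $F^\sigma$ be the marked configuration with points $((n+1)/\sigma,\,y(n),\,z(n))$, $n\geq0$, and let $F^0$ be empty. Put $\varphi_i(t)=\max(0,1-|t-i|)$.

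\begin{lemma}\label{lem:faure}
For all $\sigma\geq0$, $t>0$ and words $u,v$ we have $|F^\sigma_{u,v}(0,t]-\sigma t|\leq1$. Among the pairs $(u,v)$ of two given lengths with sum $h$, the proportion with $F^\sigma_{u,v}(0,t]=i$ is within $b^{-h}$ of $\varphi_i(\sigma t)$.
\end{lemma}

\begin{proof}
The condition $(y(n),z(n))\in[u,v]$ prescribes $f_n$ modulo $Y^{|u|}$ and modulo $(Y-1)^{|v|}$. These polynomials generate the unit ideal, so the condition prescribes $f_n$ modulo their product, which is monic of degree $h$. As $n$ runs over $[jb^h,(j+1)b^h)$, the polynomial $f_n$ runs over a fixed polynomial plus all polynomials of degree less than $h$. So exactly one such $n$ meets the condition. It follows that $F^\sigma_{u,v}(0,t]$ is $\lfloor\sigma t\rfloor$ or $\lfloor\sigma t\rfloor+1$. Its average over $(u,v)$ is $\theta=\lfloor\sigma tb^h\rfloor b^{-h}$, so the proportion in question is $\varphi_i(\theta)$.
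\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For each $a$ let $(\sigma_a(\gamma))_{\gamma\in\Omega^a}$ be the list of quantiles
\[
\inf\{t\geq0:\Prob(V\leq t)\geq jb^{-a}\},\qquad 0\leq j<b^a.
\]
The step functions defined by these lists increase to the quantile function of $V$. So the empirical distributions of the lists converge to the law of $V$, and their averages $\mu_a$ satisfy $\mu_a\leq1$ and $\mu_a\to\E V$.

For a window $J$ of level $m$ put $q_J=\max(0,\lfloor\mu_m|J|b^{-m}\rfloor-2)$. For a tile $T$ with core $c$ define $a$ by $b^a\leq|c|<b^{a+1}$, and let $\pi^T$ be the mosaic of
\[
\Gamma^{\alpha,\beta}=F^{\sigma_a(\alpha+\beta)},\qquad\alpha,\beta\in\Omega^a,
\]
where words are added symbol by symbol. Let $x$ be the output of the construction.

We have $\pi^T(B\times X)\leq\mu_a|B|+b^{2a}$, which gives condition (ii) of Lemma~\ref{lem:tables}. By~\eqref{eq:row} and Lemma~\ref{lem:faure}, for large $m$ every row and column sum of $A^0_{T,J}$ is within $2b^a\leq2m$ of $\mu_a|J|b^{-m}$. Hence $\delta_{T,m}=O(|\mu_a-\mu_m|+1/m)$, which gives condition (i).

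Fix $\lambda>0$. By Lemmas~\ref{lem:tiles}, \ref{lem:count} and~\ref{lem:tables}, all but $o(b^k)$ words of length $k$ are inner words $w=\bar ucv$ with $M^x_w(0,\lambda]=\pi^T_{u,v}(0,\lambda]$. By~\eqref{eq:mosaic} and Lemma~\ref{lem:faure}, the proportion of a family for which $\pi^T_{u,v}(0,\lambda]=i$ is
\[
b^{-a}\sum_{\gamma\in\Omega^a}\varphi_i\big(\lambda\sigma_a(\gamma)\big)+O\big(b^{2a+|c|-k}\big).
\]
As $k\to\infty$ this tends to $\E\,\varphi_i(\lambda V)$, uniformly over the families.
\end{proof}

\section{Proof of Theorem~\ref{thm:separate}}

Non-Poisson processes with Poisson counts have been known since the examples of Shepp and Moran~\cite{moran}. We need one that is $b$-splittable.

Start from a Poisson process of intensity one, and give its points independent uniform first marks $y\in\Omega^\N$. Points in $(0,1]$ also receive independent uniform second marks. The intervals $(b^h,b^{h+1}]$, $h\geq0$, are treated independently of each other, as follows. Fix $h$ and consider only the points in that interval. Those in its first half are \emph{early} and the others are \emph{late}. A point has sign $+1$ if it lies in the first or third quarter, and $-1$ otherwise.

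At step $j=0,\dots,h$ we choose symbol number $j+1$ of the second marks. The \emph{cells} of step $j$ are the rectangles $[u,v]$ with $|u|=h-j$ and $|v|=j$. The \emph{parts} of such a cell are the rectangles $[u\alpha,v]$, $\alpha\in\Omega$. A cell is \emph{special} if it contains exactly two points, one early and one late, and they lie in different parts. The choices in different cells are independent. In a cell that is not special, the points receive independent uniform symbols. In a special cell, let $\varepsilon$ be the product of the two signs. The early point receives a uniform symbol $\beta$ and the late point receives $\beta+\eta$, where $\eta$ is independent of $\beta$ and
\[
\Prob(\eta=0)=\frac{1+\varepsilon}b,\qquad\Prob(\eta=1)=\frac{1-\varepsilon}b,\qquad\Prob(\eta=d)=\frac1b\quad(2\leq d<b).
\]
After step $h$ all remaining symbols are independent and uniform. This defines an admissible process $\Pi$.

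For fixed $h$, let $C_{u,v}$ be the configuration of the times in $(b^h,b^{h+1}]$ whose marks lie in $[u,v]$. The first $j$ steps run independently in the strips $[u,\emptyset]$ with $|u|=h+1-j$. So, for a fixed $v$ of length $j\leq h+1$, the configurations $C_{u,v}$ with $|u|=h+1-j$ are independent. In particular the parts of a cell are independent.

\begin{lemma}\label{lem:poisson}
Every $C_{u,v}$ has the following property {\rm(P)}. Each of the two pairs
\begin{center}
(number of early points, times of the late points),\\
(times of the early points, number of late points)
\end{center}
has the same law as for a Poisson process of intensity $b^{-|u|-|v|}$ on $(b^h,b^{h+1}]$.
\end{lemma}

\begin{proof}
Property (P), with the appropriate intensity, is preserved by independent superposition and by independent thinning. We first treat $|u|+|v|=h+1$, by induction on $|v|$. For $v=\emptyset$ the process is Poisson. Suppose that the parts of a cell $[u,v]$ satisfy (P). Then so does the cell. We compare $C_{u,v\beta}$ with the thinning of $C_{u,v}$ that keeps each point with probability $1/b$. Their conditional laws agree if the cell is not special. Now condition on the cell being special and on which parts contain the two points. By independence of the parts and by (P), the two times are independent and uniform in their halves. Given either one of the times, $\varepsilon$ is therefore uniform in $\{-1,1\}$, so $\eta$ is uniform and the two new symbols are independent and uniform. Hence each pair in (P) has the same law for $C_{u,v\beta}$ as for the thinning. This completes the induction.

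If $|u|+|v|<h+1$, then $C_{u,v}$ is a superposition of independent configurations $C_{uu',v}$ of the kind just treated. If $|u|+|v|>h+1$, let $v'$ be the prefix of $v$ of length $\max(0,h+1-|u|)$. Then $C_{u,v'}$ satisfies (P). At each step $j\geq|v'|$, the points of $[u,\emptyset]$ whose second marks agree with $v$ so far lie in a single part. Given all previous choices, the points of a single part receive independent uniform symbols. So $C_{u,v}$ is an independent thinning of $C_{u,v'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separate}]
A given time is interior to at most one of the two halves of $(b^h,b^{h+1}]$. So Lemma~\ref{lem:poisson} and the independence for different $h$ show that $\Pi_{u,v}(0,\lambda]$ is Poisson with mean $\lambda$, for all $u,v$ and all $\lambda>0$.

For a configuration $C$ in $(b^h,b^{h+1}]$ let $\Phi(C)$ be the sum of the signs of the early points times the sum of the signs of the late points. By (P) each of these two sums has mean zero for every $C_{u,v}$. Also by (P), every cell is special with the same probability $\kappa=(b-1)^3e^{1-b}/(4b)>0$. The two points of a special cell both receive a given symbol $\beta$ with probability $(1+\varepsilon)/b^2$. For two points of any other cell this probability is $1/b^2$. Thus, for every cell $[u,v]$,
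\[
\E\,\Phi(C_{u,v})=\sum_{\alpha\in\Omega}\E\,\Phi(C_{u\alpha,v}),\qquad
\E\,\Phi(C_{u,v\beta})=\frac{\E\,\Phi(C_{u,v})+\kappa}{b^2}.
\]
The expectation is zero for the parts of step $0$. By induction it is at least $\kappa/b$ for every cell with $v\neq\emptyset$.

For a point process on $(0,\infty)$ let $\Phi$ refer to its restriction to $(1,b]$. Taking $h=|u|+|v|$ we get $\E\,\Phi(\Pi_{u,v})\geq\kappa/b$ whenever $v\neq\emptyset$. Let $\xi$ be the $b$-splittable process given by Lemma~\ref{lem:average}. Every $\xi(0,\lambda]$ is Poisson with mean $\lambda$. Since $|\Phi|$ is at most the square of the count in $(0,b]$, which has the same Poisson law in all the mixtures, uniform integrability gives $\E\,\Phi(\xi)\geq\kappa/b$. For the Poisson process this expectation is zero. Theorem~\ref{thm:main} provides $x$ with $M^x_k\to\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:undecidable}}

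Let $e_1=(1,0)$ and $e_2=(0,1)$. Given a finite set $D$ and relations $H_1,H_2\subseteq D\times D$, a \emph{solution} is a map $\omega:\Z^2\to D$ with $(\omega(p-e_j),\omega(p))\in H_j$ for all $p$ and $j=1,2$. By Berger's theorem on the domino problem~\cite{berger}, it is undecidable whether a solution exists. By compactness, a solution exists as soon as there is one on a quadrant. Replacing $D$ by $D\times(\Z/3\Z)^2$, we may assume given a map $\chi:D\to(\Z/3\Z)^2$ with $\chi(d')-\chi(d)=e_j$ whenever $(d,d')\in H_j$.

Choose disjoint half-open intervals $I_d$, $d\in D$, of length $b$ and with integer endpoints, inside $(b\,\#D,\,b^2\,\#D]$. Then the intervals $b^hI_d$, for $h\in\Z$ and $d\in D$, are pairwise disjoint. Call a configuration $\mu$ \emph{legal} if there are $d_0,d_1,d_2\in D$ with $(d_1,d_0)\in H_1$ and $(d_2,d_0)\in H_2$ such that
\begin{itemize}
\item $\mu(bI_d)=b^2$ for all $d$;
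\item $\mu(I_d)\in\{0,b^2\}$ for $d=d_0$, and $\mu(I_d)=b$ for all other $d$;
\item $\mu(b^{-1}I_d)\in\{0,b\}$ for $d\in\{d_1,d_2\}$, and $\mu(b^{-1}I_d)=1$ for all other $d$.
\end{itemize}
In view of $\chi$, the elements $d_0,d_1,d_2$ are determined by $\mu$. Legality says that the counts in $3\,\#D$ intervals form a vector in an explicit finite set. So Theorem~\ref{thm:undecidable} follows from the next lemma.

\begin{lemma}
There is $x$ with $\Prob(M_k^x\text{ is legal})\to1$ if and only if there is a solution.
\end{lemma}

\begin{proof}
Let $\omega$ be a solution, and fix $h\geq0$ and $d\in D$. Call $(i,j)$ \emph{active} if $i,j\geq1$, $i+j=h$ and $\omega(i,j)=d$. The active pairs are congruent to each other modulo $3$. Define a permutation $\phi$ of $\{1,\dots,h+1\}$ by $\phi(l)=h+2-l$, except that for each active $(i,j)$ we set
\[
\phi(j)=i,\qquad\phi(j+1)=i+2,\qquad\phi(j+2)=i+1.
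\]
For each $w\in\Omega^{h+1}$ put one point at a uniformly random time in $b^hI_d$, with mark
\[
(w_1\dots w_{h+1}00\dots,\ w_{\phi(1)}\dots w_{\phi(h+1)}00\dots).
\]
Doing so for all $h$ and $d$ defines a process $\Pi$, which is admissible because $|b^hI_d|=b^{h+1}$.

Let $g=|u|+|v|\leq h+1$. Membership in $[u,v]$ prescribes $g$ symbols of $w$, possibly with repetition. Since $l+\phi(l)\geq h+2$ unless $(\phi(l),l)$ is active, a symbol is prescribed twice exactly when there is an active $(i,j)$ with $i\leq|u|$ and $j\leq|v|$. There is at most one such pair. So $\Pi(b^hI_d\times[u,v])$ equals $b^{h+1-g}$ if there is none, and $0$ or $b^{h+2-g}$ if there is one. Apply this with $h=g+1$, $g$ and $g-1$. For $p=(|u|,|v|)$ with both coordinates at least $2$, it shows that $\Pi_{u,v}$ is legal, with $d_0=\omega(p)$ and $d_j=\omega(p-e_j)$. Lemma~\ref{lem:average} gives a $b$-splittable process that is almost surely legal, and Theorem~\ref{thm:main} gives $x$.

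Conversely, given $x$, Lemma~\ref{lem:context} yields $\Pi$ such that almost surely all $\Pi_{u,v}$ are legal. Fix such an outcome. For $p=(i,j)$ let $\omega(p)$, $d_1(p)$, $d_2(p)$ be the elements $d_0,d_1,d_2$ attached to $\Pi_{0^i,0^j}$. For $i,j\geq1$ and $d\in D$ consider the matrix
\[
G(\alpha,\beta)=\Pi_{0^{i-1}\alpha,\,0^{j-1}\beta}(b^{-1}I_d),\qquad\alpha,\beta\in\Omega.
\]
Its entries lie in $\{0,1,b\}$. Its row sums $\Pi_{0^{i-1}\alpha,\,0^{j-1}}(I_d)$ and its column sums $\Pi_{0^{i-1},\,0^{j-1}\beta}(I_d)$ lie in $\{0,b,b^2\}$, and its total is $b^2$. Take $d=\omega(p-e_2)$. Then row $0$ does not have sum $b$, so some row has sum $b^2$. All entries of that row equal $b$, and the other rows vanish. Hence $G(0,0)\neq1$, so $d\in\{d_1(p),d_2(p)\}$. Also column $0$ has sum $b$, so $d\neq\omega(p-e_1)$. Together with the symmetric argument this gives
\[
\{\omega(p-e_1),\omega(p-e_2)\}=\{d_1(p),d_2(p)\}.
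\]
Call $p$ \emph{straight} if $\omega(p-e_1)=d_1(p)$. The increments of $\chi\circ\omega$ along the horizontal and vertical edges arriving at $p$ are $e_1,e_2$ if $p$ is straight, and $e_2,e_1$ otherwise. For $i,j\geq2$, the two paths of length two from $p-e_1-e_2$ to $p$ have the same total increment and different last increments. So each path has one increment of each kind. This means that $p-e_1$ and $p-e_2$ are straight exactly when $p$ is. Therefore either all points with $i,j\geq2$ are straight or none is. Accordingly, $\omega$ or its transpose is a solution on a quadrant.
\end{proof}

\end{document}
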